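# Quasiorders for Language Equations: Regular Greatest Solutions, Centralizers of Powers and Roots of Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Valero's thesis decides language inclusion by closing languages under well-quasiorders that lose no relevant information. We carry this method over to equations and inequalities whose unknowns are languages.

**Language Inequalities.** We prove that the greatest solution of $KXL\subseteq MX$ is regular whenever $M$ is regular, for arbitrary $K$ and $L$. The theorem extends to systems whose right constants commute. It contains Kunc's regularity theorems for $XL\subseteq MX$ and for left-linear systems.

**Centralizers.** The greatest language commuting with a regular language need not be recursively enumerable. We show that every regular language nevertheless has a *power* whose centralizer is regular.

**Roots of Codes.** We refute Ratoandromanana's 1989 conjecture on commutation with codes. We exhibit two commuting finite binary codes with no common root, and hence a finite code with two primitive roots.

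## 1 Introduction

A *language equation* specifies a language through a property it must satisfy. Grammars are the familiar case, where the unknown stands alone on one side and we want the least solution. When the unknown occurs inside products on both sides, the natural object is the *greatest* solution, which may have no finite description at all.

Greatest solutions are winning regions of games. For $KXL\subseteq MX$, a position is a word $w$. An attacker picks $k\in K$ and $l\in L$, and a defender deletes from $kwl$ a prefix that belongs to $M$. The greatest solution consists of the positions from which the defender can play forever.

**Example 1.1.** Let $L=\{a\}$ and $M=a\{a,b,b^3\}\cup b\{a,b^2,b^3\}$. For $K=\{a\}$ the greatest solution is $\{a,b\}^*$. For $K=\{a,b\}$ it is $\{a,b^3\}^*$. Indeed, suppose the leading run of $b$'s has length $1$ or $2$ modulo $3$. By playing $b$ or $a$, respectively, the attacker prevents that length from becoming a multiple of $3$, and the defender eventually gets stuck. ◊

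### 1.1 The Contributions of This Paper

#### Language Inequalities

Kunc [2005a] proved that $XL\subseteq MX$ has a regular greatest solution when $M$ is regular. There the position behaves as a queue. He proved the same for left-linear systems [Kunc 2005c], where it behaves as a stack.

The inequality $KXL\subseteq MX$ combines the two. We recall it from the open questions in Kunc's survey lectures (cf. [Kunc 2007b]), and we know of no earlier answer.

**Our Contribution.** The greatest solution is regular (Theorem 4.6). We prove this for a class of systems that includes both earlier cases. When $K$ and $L$ are context-free, we can also decide whether a given context-free language is included in the greatest solution (Corollary 4.7).

#### Centralizers

The *centralizer* $\mathcal C(L)$ is the greatest language $X$ with $XL=LX$. Conway [1971] asked whether it is regular for every regular $L$. Kunc [2007a] found a finite $L$ for which it is not even recursively enumerable.

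**Our Contribution.** This failure disappears after taking powers. For every regular $L$, both $\mathcal C(L^n)$ and $\mathcal C(L)L^n$ are regular for a suitable $n\ge1$ (Corollary 5.3).

#### Roots of Codes

Commuting words are powers of a common word. Ratoandromanana [1989] proved the analogue for prefix codes and conjectured it for all codes: if $Y$ commutes with a code $X$, then $X$ is a power of some language $R$ and $Y$ is a union of powers of $R$. The companion question, whether every code has a unique primitive root, is Problem 15 in the list of important open problems compiled at Oberwolfach in 2010 [Shallit 2010].

**Our Contribution.** Both statements are false, already for finite binary codes with deciphering delay one (Theorem 6.3). Prefix codes are exactly the codes with delay zero.

### 1.2 Methodology

Valero [2020] replaces a language by its upward closure for a well-quasiorder. Such a closure is determined by finitely many words, and it is harmless if it is *complete* for the operations in use. In that work, the quasiorders used by the algorithms come from a given automaton.

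An unknown language comes with no automaton. In Section 4 we therefore build the quasiorder from the greatest solution itself. We show that closing a solution yields another solution, so that the greatest one must be closed.

In Section 5 we adapt the quasiorder that Valero uses for one-counter nets. It is not complete for one step of the commutation game, but it is complete for sufficiently many steps taken at once.

Section 6 exhibits an irregularity at small exponents for codes. That construction is algebraic and uses no quasiorder.

## 2 State of the Art

**Language Inequalities.** Kunc and Okhotin [2021] survey the area. The work closest to ours is [Kunc 2005a], which assigns to each word the tree of its factorizations and applies Kruskal's theorem. The observation that a slower factorization can only help the defender comes from there. Ly and Wu [2014] made that theorem effective in special cases.

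With a left constant $K$, the attacker also influences how the word is factorized. One tree per word then has to be replaced by a possibly infinite set of trees, so we need a stronger form of Kruskal's theorem.

There is little room for generalization. Kunc [2005b] gave systems
$$\{XK\subseteq LX,\ X\subseteq M\}\qquad\text{and}\qquad\{XK\subseteq LX,\ XP\subseteq RX\}\tag{1}$$
with regular constants whose greatest solutions are not recursively enumerable.

**Commutation.** Centralizers are known to be regular for two-word sets [Choffrut et al. 2002] and for regular codes [Karhumäki et al. 2005]. The latter paper also discusses the various forms of Ratoandromanana's conjecture. Our result on powers applies to all regular languages. The equation $XK=LX$, which we treat at the same time, was studied by Cassaigne et al. [2001].

Viewing commuting codes as noncommutative polynomials is standard, and is motivated by the centralizer theorem of Bergman [1969]. Polynomials in the words $b^iab^j$ are a classical source of examples in the theory of codes [Berstel et al. 2010].

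## 3 Background

**Words and Languages.** We fix a finite alphabet $\Sigma$ and use the quotients
$$w^{-1}A=\{y\mid wy\in A\},\qquad A/L=\{y\mid yL\subseteq A\}.$$
Thus $BL\subseteq A$ iff $B\subseteq A/L$, and the map $A\mapsto A/L$ preserves arbitrary intersections.

A language $X$ is a *code* if every word has at most one factorization over $X$. It has *deciphering delay one* if, for $x,x',y\in X$ and $y'\in X^*$, the word $xy$ is a prefix of $x'y'$ only when $x=x'$. We call $R$ a *root* of $X$ if $R^k=X$ for some $k\ge1$. A language is *primitive* if $k=1$ is the only possibility.

**Quasiorders.** A quasiorder $\le$ is a *well-quasiorder* (wqo) if every infinite sequence has indices $i<j$ with $x_i\le x_j$. Finite intersections of wqos are wqos, and so is any quasiorder that contains a wqo. For a wqo, every set $Z$ has a finite *minor*, that is, a finite subset with the same upward closure.

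The *Myhill quasiorder* of a language $A$ relates $u$ to $v$ if $xuy\in A$ implies $xvy\in A$ for all $x,y$. It is compatible with concatenation on both sides, and $A$ is upward closed for it.

**Theorem 3.1** [Ehrenfeucht et al. 1983]. *A language that is upward closed for a wqo compatible with concatenation on both sides is regular.*

**Trees.** Consider finite rooted trees with labels from a fixed finite set. Write $s\trianglelefteq t$ if some injection from the nodes of $s$ to the nodes of $t$ preserves labels and least common ancestors.

**Theorem 3.2** [Nash-Williams 1965; Laver 1971]. *The $\trianglelefteq$-downward closed sets of trees are well-quasiordered by inclusion.*

This combines two facts from those papers: $\trianglelefteq$ is a *better*-quasiorder, and the downward closed subsets of a better-quasiorder form a wqo.

## 4 Solving Language Inequalities

We consider unknowns $X=(X_1,\dots,X_d)$ and finitely many inequalities, indexed by $e$:
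$$K_e\,X_{i(e)}\,L_e\ \subseteq\ R_e(X),\qquad\text{where}\quad R_e(X)=M_{e,0}\cup\bigcup_{j=1}^d M_{e,j}X_j .$$
The languages $M_{e,j}$ are regular, while $K_e$ and $L_e$ are arbitrary. Any union of solutions is a solution, so there is a greatest solution $G=(G_1,\dots,G_d)$.

**Definition 4.1 (Coherent System).** The system is *coherent* if, for all indices $e$ and $f$,

- (a) $L_eL_f=L_fL_e$, and
- (b) $M_{e,0}L_f\subseteq M_{e,0}$.

The single inequality $KXL\subseteq MX$ is coherent. So is every system in which all $L_e$ equal $\{\varepsilon\}$. For the rest of this section we fix a coherent system.

### 4.1 A Complete Abstraction for Quotients

For each index $e$ and word $x$, define
$$H_{e,x}=x^{-1}M_{e,0}\ \cup\ \bigcup_{j=1}^d\,(x^{-1}M_{e,j})\,G_j .$$
Since the $M_{e,j}$ are regular, the family $\mathcal H$ of all these languages is *finite*.

In a factorization $xy=mg$, either $x$ is a prefix of $m$ or $m$ is a prefix of $x$. This gives
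$$x^{-1}R_e(G)=H_{e,x}\ \cup\bigcup_{j\ge1,\ x=ms,\ m\in M_{e,j}} s^{-1}G_j ,\tag{2}$$
and, in the same way,
$$u^{-1}H_{e,x}=H_{e,xu}\ \cup\bigcup_{j\ge 1,\ u=ms,\ xm\in M_{e,j}} s^{-1}G_j .\tag{3}$$
Both unions are finite.

We call a language $A$ *stable* if $AL_f\subseteq A$ for all $f$.

**Lemma 4.2.** *Every member of $\mathcal H$ is stable. If $A$ and $B$ are stable, then so are $A\cup B$ and $A/L_e$, and moreover $A\subseteq A/L_e$.*

*Proof.* The tuple $GL_f=(G_1L_f,\dots,G_dL_f)$ is a solution, because
$$\begin{aligned}
K_eG_{i(e)}L_fL_e&=K_eG_{i(e)}L_eL_f&&\text{[by (a)]}\\
&\subseteq R_e(G)\,L_f&&\text{[$G$ is a solution]}\\
&\subseteq R_e(GL_f)&&\text{[by (b)].}
\end{aligned}$$
Hence every $G_j$ is stable. By (b), so is every $x^{-1}M_{e,0}$, and therefore so is every $H_{e,x}$.

The claim on unions is immediate. If $A$ is stable, then $AL_e\subseteq A$ means $A\subseteq A/L_e$. Finally,
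$$(A/L_e)L_fL_e=(A/L_e)L_eL_f\subseteq AL_f\subseteq A,$$
so $A/L_e$ is stable. ∎

A *term* is built from the constants in $\mathcal H\cup\{\varnothing\}$ using binary union and the unary operations $A\mapsto A/L_e$. It is a tree over a finite set of labels. It denotes a language $[t]$, which is stable by Lemma 4.2.

Let $\mathcal F$ be the family of all intersections, finite or infinite, of languages $[t]$. The empty intersection is $\Sigma^*$.

**Lemma 4.3.** *The family $\mathcal F$ is closed under arbitrary intersections, finite unions and the operations $A\mapsto A/L_e$. It is well-quasiordered by inclusion.*

*Proof.* The closure properties follow from
$$\Big(\bigcap_s[s]\Big)\cup\Big(\bigcap_t[t]\Big)=\bigcap_{s,t}\big([s]\cup[t]\big),\qquad\Big(\bigcap_t[t]\Big)/L_e=\bigcap_t\big([t]/L_e\big).$$

Next we show, by induction on $t$, that $s\trianglelefteq t$ implies $[s]\subseteq[t]$.

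- If the root of $s$ is not mapped to the root of $t$, then $s\trianglelefteq t'$ for an immediate subterm $t'$ of $t$. By induction and Lemma 4.2, $[s]\subseteq[t']\subseteq[t]$.
- Otherwise the roots carry the same label, and the immediate subterms of $s$ embed into distinct immediate subterms of $t$. The claim follows by induction, since all operations are monotone and union is commutative.

For $F\in\mathcal F$, let $D(F)$ be the downward closure, among all labelled trees, of the set of terms $t$ with $F\not\subseteq[t]$. By the previous paragraph, a term $t$ belongs to $D(F)$ iff $F\not\subseteq[t]$.

Suppose $D(F)\subseteq D(F')$. Then every $[t]$ that contains $F'$ also contains $F$. As $F'$ is an intersection of such languages, $F\subseteq F'$. Theorem 3.2 now shows that $\mathcal F$ is a wqo. ∎

Let $\rho(A)$ be the least member of $\mathcal F$ containing $A$. Lemma 4.3 says that the closure operator $\rho$ is *forward complete* for unions and for quotients by $L_e$. Forward completeness is the property that Valero [2020, Section 4.6] uses to confine a greatest fixpoint to an abstract domain, and it plays the same role here.

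**Lemma 4.4.** *For every word $w$ and every $i$, we have $w^{-1}G_i\in\mathcal F$.*

*Proof.* Define
$$\widehat G_i=\bigcup_{w\in\Sigma^*} w\,\rho(w^{-1}G_i).$$
Taking $w=\varepsilon$ shows that $G_i\subseteq\widehat G_i$. We prove that $\widehat G$ is a solution.

Fix an index $e$, let $i=i(e)$, and take $k\in K_e$ and $w\in\Sigma^*$. By Lemma 4.3, the language
$$F=H_{e,kw}\ \cup\bigcup_{j\ge1,\ kw=ms,\ m\in M_{e,j}}\rho(s^{-1}G_j)$$
belongs to $\mathcal F$. Then
$$\begin{aligned}
kw\,(w^{-1}G_i)\,L_e\subseteq R_e(G)\ &\Rightarrow\ (w^{-1}G_i)\,L_e\subseteq F&&\text{[by (2)]}\\
&\Rightarrow\ w^{-1}G_i\subseteq F/L_e&&\text{[definition of $F/L_e$]}\\
&\Rightarrow\ \rho(w^{-1}G_i)\subseteq F/L_e&&\text{[$F/L_e\in\mathcal F$]}\\
&\Rightarrow\ kw\,\rho(w^{-1}G_i)\,L_e\subseteq kwF .
\end{aligned}$$
The first inclusion holds because $G$ is a solution.

It remains to see that $kwF\subseteq R_e(\widehat G)$. We have $kwH_{e,kw}\subseteq R_e(G)\subseteq R_e(\widehat G)$. If $kw=ms$ with $m\in M_{e,j}$, then
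$$kw\,\rho(s^{-1}G_j)=m\cdot s\,\rho(s^{-1}G_j)\subseteq M_{e,j}\widehat G_j .$$

So $\widehat G$ is a solution, and $\widehat G=G$ by maximality. Hence $\rho(w^{-1}G_i)\subseteq w^{-1}G_i$. ∎

### 4.2 From Quotients to Regularity

We define a quasiorder on words by
$$u\preceq v\iff u^{-1}H\subseteq v^{-1}H\ \text{ for all }H\in\mathcal H .$$

**Lemma 4.5.** *The relation $\preceq$ is a wqo, and it is contained in the Myhill quasiorder of every $G_i$.*

*Proof.* By (3) and Lemmas 4.3 and 4.4, every $u^{-1}H$ belongs to $\mathcal F$. Since $\mathcal F$ is a wqo and $\mathcal H$ is finite, $\preceq$ is a wqo.

Let $u\preceq v$, and put
$$G_i'=G_i\cup\{xvy\mid xuy\in G_i\}.$$
It suffices to show that $G'$ is a solution, since then $G'=G$.

Take an index $e$, words $k\in K_e$ and $l\in L_e$, and $xuy\in G_{i(e)}$. Then $uyl\in(kx)^{-1}R_e(G)$, and (2) leaves two cases.

- If $uyl\in H_{e,kx}$, then $vyl\in H_{e,kx}$ because $u\preceq v$. Hence $kxvyl\in R_e(G)$.
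- If $kx=ms$ with $m\in M_{e,j}$ and $suyl\in G_j$, then $svyl\in G_j'$. Hence $kxvyl\in M_{e,j}G'_j$.

In both cases $kxvyl\in R_e(G')$. ∎

**Theorem 4.6.** *All components of the greatest solution of a coherent system are regular. In particular, if $M$ is regular and $K,L$ are arbitrary, then the greatest solution of $KXL\subseteq MX$ is regular.*

*Proof.* By Lemma 4.5, the Myhill quasiorder of $G_i$ is a wqo. Apply Theorem 3.1. ∎

Neither condition of Definition 4.1 can be dropped. The first system in (1) satisfies (a), and the second satisfies (b).

### 4.3 Deciding Inclusion in the Greatest Solution

The proof above does not produce an automaton for $G_i$. It still yields a decision procedure.

**Corollary 4.7.** *Given a coherent system with context-free $K_e$ and $L_e$, an index $i$ and a context-free language $A$, it is decidable whether $A\subseteq G_i$.*

*Proof.* We run two searches in parallel.

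The first enumerates tuples $X$ of regular languages and tests whether $X$ is a solution with $A\subseteq X_i$. Each test consists of inclusions of context-free languages in regular ones, which are decidable. By Theorem 4.6, this search succeeds iff $A\subseteq G_i$.

The second uses the decreasing Kleene iterates
$$G^0_j=\Sigma^*,\qquad G^{t+1}_j=\{w\mid K_ewL_e\subseteq R_e(G^t)\text{ for all $e$ with }i(e)=j\}.$$
All of them contain $G$. A word has only finitely many prefixes, so $\bigcap_tR_e(G^t)=R_e(\bigcap_tG^t)$. Hence $\bigcap_tG^t$ is a solution, and it equals $G$.

By induction, the complement of $G^t_j$ is recursively enumerable, uniformly in $t$. Indeed, one guesses $e$, $k$ and $l$, checks that $kwl\notin M_{e,0}$, and refutes each of the finitely many remaining ways of placing $kwl$ in $R_e(G^{t-1})$. The second search looks for $t$ and a word of $A\setminus G^t_i$. It succeeds iff $A\not\subseteq G_i$. ∎

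## 5 Commuting up to a Power

We now turn to the equation $XK=LX$, where $K$ and $L$ are regular and do not contain $\varepsilon$. Fix a morphism $\varphi$ from $\Sigma^*$ to a finite monoid $S$ that recognizes both languages.

For a word $w$ and $s\in S$, define
$$\alpha_w(s)=\max\{j\mid w\in L^j\varphi^{-1}(s)\},\qquad\beta_w(s)=\max\{j\mid w\in\varphi^{-1}(s)K^j\},$$
with $\max\varnothing=-1$. These values are at most $|w|$. The function $\alpha_w$ is a *macro state* in the sense of [Valero 2020, Section 4.3.4], for a one-counter net that counts factors from $L$.

Write $u\le v$ if $\alpha_u\le\alpha_v$ and $\beta_u\le\beta_v$ pointwise. This is a wqo by Dickson's lemma. Let ${\uparrow}Z$ denote the upward closure of $Z$.

The set ${\uparrow}\{u\}$ is a finite intersection of languages of the forms $L^jL^*\varphi^{-1}(s)$ and $\varphi^{-1}(s)K^*K^j$. Since every $Z$ has a finite minor, *every set ${\uparrow}Z$ is regular*.

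**Lemma 5.1.** *Let $u\le v$ and $n>|u|$. For every word $x$ and every language $Z$,*
$$ux\in L^nZ\ \Rightarrow\ vx\in L^nL^*Z,\qquad xu\in ZK^n\ \Rightarrow\ xv\in ZK^*K^n .$$

*Proof.* Let $ux=l_1\cdots l_ny$, with all $l_i\in L$ and $y\in Z$. The $l_i$ are nonempty and $n>|u|$. So for some $j<n$ we can write
$$u=l_1\cdots l_j\,r,\qquad l_{j+1}=rr',\qquad x=r'\,l_{j+2}\cdots l_n\,y .$$
Since $\alpha_v(\varphi(r))\ge\alpha_u(\varphi(r))\ge j$, we have $v\in L^{j'}\tilde r$ for some $j'\ge j$ and some word $\tilde r$ with $\varphi(\tilde r)=\varphi(r)$. Then $\tilde rr'\in L$, and so $vx\in L^{j'+n-j}y$.

The second implication is symmetric. ∎

Let $C_n$ be the greatest solution of $XK^n=L^nX$.

**Theorem 5.2.**

- *(a) If $XK=LX$, then $XK^*K^n$ is a regular solution of the same equation for all sufficiently large $n$.*
- *(b) There is $n_0\ge1$ such that, for every positive multiple $n$ of $n_0$, the language $C_n$ is regular and equals $\bigcup_{m\ge1}C_m$.*

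*Proof.* (a) Let $Z=XK^*=L^*X$. Then $L^*Z=Z$ and $ZK=LZ$, so every $ZK^n$ is a solution.

Let $Y$ be a finite minor of $Z$, and let $n$ exceed the length of every word in $Y$. Given $v\in{\uparrow}Z$, pick $u\in Y$ with $u\le v$. Since $uK^n\subseteq ZK^n=L^nZ$, Lemma 5.1 gives
$$vK^n\subseteq L^nL^*Z=L^nZ=ZK^n .$$
Therefore $ZK^n=({\uparrow}Z)K^n$, which is regular.

(b) The languages $LC_m$ and $C_mK$ solve the same equation as $C_m$. Hence $L^*C_m=C_m=C_mK^*$. Also, $C_m\subseteq C_n$ whenever $m$ divides $n$.

Let $C=\bigcup_mC_m$, and let $Y$ be a finite minor of $C$. Choose $n_0$ such that $Y\subseteq C_{n_0}$ and $n_0$ exceeds the length of every word in $Y$. Let $n$ be a multiple of $n_0$.

Given $v\in{\uparrow}C$, pick $u\in Y\subseteq C_n$ with $u\le v$. We have $uK^n\subseteq L^nC_n$ and $L^nu\subseteq C_nK^n$. Lemma 5.1 gives
$$vK^n\subseteq L^nC_n\subseteq L^n({\uparrow}C),\qquad L^nv\subseteq C_nK^n\subseteq({\uparrow}C)K^n .$$
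So ${\uparrow}C$ solves $XK^n=L^nX$. It follows that ${\uparrow}C\subseteq C_n\subseteq C\subseteq{\uparrow}C$. ∎

**Corollary 5.3.** *For every regular language $L$, the centralizer $\mathcal C(L^n)$ is regular for some $n\ge1$, and $\mathcal C(L)L^n$ is regular for all sufficiently large $n$.*

*Proof.* If $\varepsilon\in L$, all these languages equal $\Sigma^*$. Otherwise apply Theorem 5.2 with $K=L$, noting that $\mathcal C(L)L^*=\mathcal C(L)$. ∎

By [Kunc 2007a], the powers cannot be omitted.

## 6 Extracting Roots of Codes

We identify a finite language over $\{a,b\}$ with the sum of its words in the ring $\mathbb Z\langle a,b\rangle$. A product of finite languages is unambiguous iff the product of the polynomials has all its coefficients in $\{0,1\}$. In that case the two products agree.

We construct a polynomial that is not a language, although all its higher powers are codes. For finite sets $I,J\subseteq\mathbb N$, write $\langle I,J\rangle=\sum_{i\in I,\,j\in J}b^iab^j$, omitting the braces around singletons. Define
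$$p=1+b^4,\qquad q=1+b,$$
$$\nu=\langle\{0,2\},4\rangle+\langle1,\{0,8\}\rangle-\langle1,4\rangle,\qquad z=p\,\nu\,q .$$
The negative term of $\nu$ is cancelled by $q$ on the left, and also by $p$ on the right:
$$q\nu=\langle\{0,3\},4\rangle+\langle\{1,2\},\{0,8\}\rangle,\qquad \nu p=\langle1,\{0,12\}\rangle+\langle\{0,2\},\{4,8\}\rangle .$$
In $z$, each of these factors stands on the wrong side, and the coefficient of $bab^4$ is $-1$. In a power of $z$, neighbouring copies can exchange them. The resulting blocks are three languages of twelve words each:
$$\begin{aligned}
U&=p\nu p=\langle\{1,5\},\{0,12\}\rangle+\langle\{0,2,4,6\},\{4,8\}\rangle,\\
V&=q\nu p=\langle\{0,3\},\{4,8\}\rangle+\langle\{1,2\},\{0,4,8,12\}\rangle,\\
W&=q\nu q=\langle\{0,3\},\{4,5\}\rangle+\langle\{1,2\},\{0,1,8,9\}\rangle .
\end{aligned}$$

**Lemma 6.1.** *We have $WU=V^2$, and $z^n=UV^{n-2}W$ for every $n\ge2$. All these products are unambiguous.*

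*Proof.* Since $pq=qp$, we have $WU=q\nu\,(qp)\,\nu p=(q\nu p)(q\nu p)$ and
$$z^n=p\nu\,(qp)\,\nu\,(qp)\cdots(qp)\,\nu q=(p\nu p)(q\nu p)^{n-2}(q\nu q).$$

In $U$ and $V$, the final run of $b$'s has length divisible by $4$. In $V$ and $W$, the initial run has length at most $3$. Now take a word of $UV^{n-2}W$ or of $V^2$. A run $b^e$ between two consecutive $a$'s must be split between the adjacent factors as
$$e=4\lfloor e/4\rfloor+(e\bmod 4).\tag{4}$$
This determines the factorization. So these polynomials, and with them $WU$, have coefficients in $\{0,1\}$. ∎

For $n\ge2$, let $Z_n$ be the language $z^n$. It has $12^n$ words, each containing exactly $n$ letters $a$.

Order words by length and then lexicographically. Call a polynomial *positive* if its greatest word has a positive coefficient. Sums and products of positive polynomials are positive. Every nonempty finite language is positive, and so is $z$, because $z^3$ is.

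**Lemma 6.2.** *If $f$ and $g$ are positive and $f^k=g^k$ for some $k\ge1$, then $f=g$.*

*Proof.* Otherwise we may assume that $g-f$ is positive. Then $g^k-f^k=\sum_{i<k}g^i(g-f)f^{k-1-i}$ is positive, and hence nonzero. ∎

**Theorem 6.3.** *For every $n\ge2$, the language $Z_n$ is a finite code with deciphering delay one. Its roots are exactly the languages $Z_d$ with $d\ge2$ and $d\mid n$. Consequently:*

- *(a) $Z_2$ and $Z_3$ are commuting primitive codes, and $Z_3$ is not a union of powers of any root of $Z_2$;*
- *(b) the code $Z_6=Z_2^3=Z_3^2$ has two primitive roots;*
- *(c) the number of primitive roots of $Z_n$ is the number of primes dividing $n$, so it is unbounded.*

*Proof.* **Code.** The number of $a$'s in a word of $Z_n^*$ determines its number $k$ of factors. The product $Z_n^k$ is unambiguous, because $z^{nk}$ has coefficients in $\{0,1\}$. So $Z_n$ is a code.

**Delay.** Let $xy$ be a prefix of $x'y'$, with $x,x',y\in Z_n$ and $y'\in Z_n^*$. Counting $a$'s shows that $y'\ne\varepsilon$. Write $x=x_0w$ and $x'=x_0'w'$, where $x_0,x_0'\in UV^{n-2}$ and $w,w'\in W$. Let $u,u'\in U$ be the first blocks of $y$ and $y'$.

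The words $xy$ and $x'y'$ agree up to their $(n+2)$-th letter $a$. Rule (4) applies to the runs between consecutive $a$'s of $x$, and to the run between the first two $a$'s of $y$. It gives $x_0=x_0'$ and $wu=w'u'$. Since $WU$ is unambiguous, $w=w'$. Hence $x=x'$.

**Roots.** If $d\ge2$ and $n=dk$, then $Z_d^k=Z_n$ by Lemma 6.1.

Conversely, suppose that $R^k=Z_n$ as languages. For every $r\in R$ we have $r^k\in Z_n$. So $R$ is finite, and each of its words has exactly $d=n/k$ letters $a$. In particular, $d$ is an integer.

We claim that the product $R^k$ is unambiguous. Suppose that $r_1\cdots r_k=r'_1\cdots r'_k$, and that $i$ is the least index with $r_i\ne r'_i$. For any $r\in R$,
$$(r^{k-i}r_1\cdots r_i)(r_{i+1}\cdots r_k\,r^i)=(r^{k-i}r'_1\cdots r'_i)(r'_{i+1}\cdots r'_k\,r^i).$$
These are two different factorizations over the code $Z_n$, a contradiction.

Hence $R^k=(z^d)^k$ in $\mathbb Z\langle a,b\rangle$, and Lemma 6.2 gives $R=z^d$. Since $z$ has a negative coefficient, $d\ge2$.

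**Consequences.** It follows that $Z_d$ is primitive iff $d$ is prime, which gives (b) and (c). For (a), we have $Z_2Z_3=Z_5=Z_3Z_2$. The only root of $Z_2$ is $Z_2$ itself. Words in its powers have an even number of $a$'s, whereas words of $Z_3$ have three. ∎

## 7 Future Work

**Language Inequalities.** Corollary 4.7 comes with no complexity bound. A length analysis of the quasiorder $\preceq$ might provide one.

**Centralizers.** Theorem 5.2 covers the multiples of one exponent. We do not know whether $\mathcal C(L^n)$ is regular for *all* sufficiently large $n$.

**Roots of Codes.** In our example, the exponents $n\ge1$ for which $z^n$ is a code form the semigroup generated by $2$ and $3$. It remains to determine which numerical semigroups arise in this way, and how few words a counterexample can have.

## 8 Conclusions

Complete quasiorder abstractions remain useful when the language to be abstracted is the unknown. One such abstraction shows that $KXL\subseteq MX$, and more generally every coherent system, has a regular greatest solution. A second one shows that Conway's question has a positive answer for a suitable power of any regular language. Small exponents can behave differently even for finite codes, where they produce commuting codes without a common root.
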